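\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\begin{document}
\title{On a boundary value problem of Anderson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish two global uniqueness theorems for compact Einstein manifolds with
boundary which are spin or have dimension at most seven. The main one says that
if the scalar curvature is nonpositive, and the boundary is conformal to the
standard sphere and has constant nonnegative mean curvature, then the manifold
is a geodesic ball in Euclidean or hyperbolic space.
\end{abstract}
\subjclass{53C24, 53C25, 53C27}
\keywords{Einstein metric, conformal boundary data, Reilly's formula, twistor
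spinor, positive energy theorem}
\maketitle

In \cite{A}, Anderson obtained the following result on boundary conditions for
the Einstein equation.

\begin{quotation}
On a compact manifold with boundary, modulo diffeomorphisms fixing the boundary,
the Einstein equation is an elliptic boundary value problem if one prescribes
the conformal class and the mean curvature of the boundary. It is not elliptic
if one prescribes the boundary metric.
\end{quotation}

Anderson's data have since been taken up in Euclidean gravity \cite{W}, and the
local structure of the set of solutions was studied by An and Huang \cite{AH}.
Ellipticity says nothing about solutions far from a given one, or about
solutions on other manifolds with the same boundary. The first global question
is whether a geodesic ball in a space form is the only Einstein manifold having
its data.

In dimension three this follows from Hopf's theorem on spheres of constant mean
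curvature. In higher dimensions a Ricci flat manifold with mean convex boundary
is known to be a ball if the boundary is \emph{isometric} to a round sphere; see
Hijazi and Montiel \cite{HM1} for spin manifolds and Hang and Wang \cite{HW} in
general. The analogous question with the conformal sphere placed at infinity was
answered in \cite{AD,Q,LQS}; there the boundary is automatically umbilic in the
limit. In Anderson's problem neither the conformal factor nor the trace free
part of the second fundamental form is given, and to our knowledge the question
has remained open in every dimension $n\geq4$. We answer it for nonpositive
Einstein constants.

\begin{theorem}
\label{thm1}Let $(M^{n},g)$, $n\geq3$, be a smooth compact connected manifold
with boundary such that $Rc=-(n-1)c^{2}g$ for a constant $c\geq0$. Suppose that
$M$ is spin or $n\leq7$. If $\partial M$ is conformal to the standard sphere and
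has constant mean curvature $H\geq0$, then $M$ is isometric to a geodesic ball
in the simply connected space form of curvature $-c^{2}$.
\end{theorem}

Thus for $n\leq7$ there is no hypothesis on the topology of $M$, and in no case
is $g$ assumed to be close to the model. The sign of $H$ matters, as one sees by
removing a small ball from a closed flat or hyperbolic manifold. Nor is local
conformal flatness of the boundary enough: suitable data on
$S^{1}\times S^{n-2}$ are induced both by a flat metric and by a Riemannian
Schwarzschild metric. Two cases are not covered. We have no result for positive
Einstein constants, and we do not claim the theorem for non-spin manifolds with
$n\geq8$. The bound on $n$ enters only through the positive energy theorem, so
the proof applies in any dimension where that theorem is available. The
Dirichlet problem is treated in Theorem \ref{thm2} at the end of this note.

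We will use the following notation. Put $m=n-1$ and $\Sigma=\partial M$. The
induced metric is $\gamma$, its scalar curvature is $R_{\Sigma}$, and $g_{0}$ is
the metric of the unit sphere $S^{m}$. With $\nu$ the outer unit normal, we set
$A(X)=\nabla_{X}\nu$ and $H=\tr A$, and write $\mathring{A}$ for the trace free
part of $A$.

When $M$ is spin, $D$ denotes its Dirac operator. The restriction of the spinor
bundle to $\Sigma$, equipped with
\[
X\ast\psi=\nu\cdot X\cdot\psi,\qquad
\nabla_{X}^{\Sigma}\psi=\nabla_{X}\psi+\tfrac{1}{2}A(X)\cdot\nu\cdot\psi,
\]
is the spinor bundle of $\Sigma$ if $m$ is even, and the sum of the two spinor
bundles of $\Sigma$ if $m$ is odd. Let $D_{\Sigma}$ be its Dirac operator. The
Hermitian involution $i\nu\cdot$ is $\nabla^{\Sigma}$-parallel and anticommutes
with $X\ast$. We write $\psi=\psi_{+}+\psi_{-}$ with
$i\nu\cdot\psi_{\pm}=\pm\psi_{\pm}$; the operator $D_{\Sigma}$ exchanges the two
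types. For real $c$ let $\nabla_{X}^{c}=\nabla_{X}+\frac{ic}{2}X\cdot$ and
$D^{c}=D-\frac{inc}{2}$. Reilly's formula for spinors (cf.\ \cite{HMZ,HMR2})
reads
\begin{equation}
\begin{split}
&\int_{M}\Big(|\nabla^{c}\Psi|^{2}+\frac{R+nmc^{2}}{4}|\Psi|^{2}
-|D^{c}\Psi|^{2}\Big)\\
&\qquad=\int_{\Sigma}\Big(2\operatorname{Re}\langle D_{\Sigma}\Psi_{+},\Psi_{-}
\rangle-\frac{H+mc}{2}|\Psi_{+}|^{2}-\frac{H-mc}{2}|\Psi_{-}|^{2}\Big).
\end{split}
\label{reilly}
\end{equation}
It results from integrating the Lichnerowicz formula and using
\[
\nabla_{\nu}\Psi+\nu\cdot D\Psi=D_{\Sigma}\Psi-\frac{H}{2}\Psi,\qquad
2\int_{M}\operatorname{Re}\langle iD\Psi,\Psi\rangle
=\int_{\Sigma}\langle i\nu\cdot\Psi,\Psi\rangle.
\]

Both of our theorems will be reduced to the following standard consequence of
analyticity.

\begin{lemma}
\label{lem1}Let $\Omega$ be a smooth compact convex domain in the simply
connected space form $\mathbb{X}^{n}$ of curvature $-c^{2}$, $n\geq3$. Let $M$
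be compact and connected with $Rc=-mc^{2}g$. If an isometry
$\Sigma\rightarrow\partial\Omega$ matches the second fundamental forms, then $M$
is isometric to $\Omega$.
\end{lemma}

\begin{proof}
Attach $\mathbb{X}\setminus\Omega$ to $M$ using Gaussian coordinates, in which
the metric is $dz^{2}+\gamma(z)$. The tangential Einstein equations express
$\partial_{z}^{2}\gamma$ through $\partial_{z}\gamma$, $\gamma$ and tangential
derivatives of $\gamma$. So all derivatives of the two metrics agree at $z=0$,
and we obtain a smooth complete Einstein manifold $N$. It is real analytic by
\cite{DK}, and hence has constant curvature $-c^{2}$. Since
$\mathbb{X}\setminus\Omega$ is simply connected, its preimage in the universal
cover $\mathbb{X}$ of $N$ consists of disjoint congruent copies of
$\mathbb{X}\setminus\Omega$, one for each sheet. Two sets with compact
complement cannot be disjoint. Therefore $N=\mathbb{X}$ and $M$ is congruent to
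$\Omega$.
\end{proof}

In the situation of Theorem \ref{thm1} the Gauss equation takes the form
\begin{equation}
R_{\Sigma}=R_{0}-|\mathring{A}|^{2},\qquad\text{where}\quad
R_{0}=\frac{m-1}{m}\left(H^{2}-m^{2}c^{2}\right).\label{gauss}
\end{equation}
Write $\gamma=s^{2}g_{0}$. At a maximum point of $s$ we have $R_{\Sigma}>0$, so
$H>mc$. Suppose we know that $R_{\Sigma}\equiv R_{0}$. Then $\mathring{A}=0$,
and by Obata's theorem \cite{O} the metric $\gamma$ has constant sectional
curvature $H^{2}/m^{2}-c^{2}$. These are the fundamental forms of a geodesic
sphere in $\mathbb{X}$, and Lemma \ref{lem1} applies. Hence Theorem \ref{thm1}
is a consequence of the next statement, which involves only the scalar curvature
of $M$.

\begin{proposition}
\label{prop}Let $M^{n}$, $n\geq3$, be compact and connected with
$R\geq-nmc^{2}$, where $c\geq0$, and let $M$ be spin or $n\leq7$. Suppose
$\Sigma$ is conformal to $S^{m}$ and has constant mean curvature $H>mc$. Define
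$R_{0}$ as in \eqref{gauss}. If $R_{\Sigma}\leq R_{0}$ on $\Sigma$, then
$R_{\Sigma}\equiv R_{0}$.
\end{proposition}

The proof resembles the argument of Hang and Wang \cite{HW}, which goes back
to Ros \cite{R}. They immerse the boundary isometrically in Euclidean space and
extend the immersion harmonically. In the sum of Reilly's formula over the
components, the second fundamental form survives only through $H$, and the
unknown normal derivative is removed by completing a square. Our boundary comes
with a classical isometric embedding
\begin{equation}
Y(\theta)=\left(s(\theta),s(\theta)\theta\right),\qquad\theta\in S^{m},
\label{cone}
\end{equation}
whose mean curvature vector has square $\frac{m}{m-1}R_{\Sigma}$. For $c=0$ this
is at most $H^{2}$, exactly as their argument requires. However, $Y$ takes values
in the light cone of Minkowski space, and its time component enters the sum with
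the wrong sign. We instead extend a square root of $Y$, namely a twistor
spinor.

The two estimates which are played against each other below are known
separately. Inequality \eqref{lower} is the eigenvalue estimate of
\cite{HMZ,HMR2}, derived here with a local boundary condition as in \cite{HM2}.
Identity \eqref{upper} is due to Lichnerowicz (see \cite{BFGK}). Twistor spinors
on a conformal infinity were used by Hijazi and Montiel in \cite{HM3}.

\begin{proof}[Proof of Proposition \ref{prop} for spin manifolds]
Assume $R_{\Sigma}(p)<R_{0}$ at some point $p$. Consider on $\Sigma$ the twistor
equation
\begin{equation}
\nabla_{X}^{\Sigma}\psi+\frac{1}{m}X\ast D_{\Sigma}\psi=0,\qquad X\in T\Sigma.
\label{twistor}
\end{equation}
The sphere has only one spin structure, and for $g_{0}$ there is a Killing spinor
with any given value at $p$. Killing spinors satisfy \eqref{twistor}, and this
equation is conformally covariant \cite{BFGK}. So for $\gamma$, too, there is a
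solution with any given value at $p$. The equation commutes with $i\nu\cdot$,
and we may thus choose a solution with $\psi=\psi_{+}$ and $\psi(p)\neq0$. By
\eqref{twistor}, $|\nabla^{\Sigma}\psi|^{2}=\frac{1}{m}|D_{\Sigma}\psi|^{2}$, and
the Lichnerowicz formula on $\Sigma$ gives
\begin{equation}
\int_{\Sigma}|D_{\Sigma}\psi|^{2}
=\frac{m}{4(m-1)}\int_{\Sigma}R_{\Sigma}|\psi|^{2}.\label{upper}
\end{equation}

Next we solve
\[
\left\{
\begin{array}{ll}
D^{c}\Psi=0 & \text{in }M,\\
\Psi_{+}=\psi & \text{on }\Sigma.
\end{array}
\right.
\]
This boundary condition is elliptic \cite{HMR1}, and the homogeneous adjoint
problem is $D^{-c}\Phi=0$, $\Phi_{-}=0$. For such a $\Phi$, the right side of
\eqref{reilly} with $-c$ in place of $c$ equals
$-\frac{H-mc}{2}\int_{\Sigma}|\Phi_{+}|^{2}$, while the left side is nonnegative.
Hence $\nabla^{-c}\Phi=0$ and $\Phi|_{\Sigma}=0$, so $\Phi=0$. It follows that a
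smooth solution $\Psi$ exists. Inserting it in \eqref{reilly} and completing the
square in $\Psi_{-}$, we find
\begin{align*}
0&\leq\int_{M}|\nabla^{c}\Psi|^{2}
+\frac{H-mc}{2}\int_{\Sigma}\Big|\Psi_{-}-\frac{2D_{\Sigma}\psi}{H-mc}\Big|^{2}\\
&\leq\int_{\Sigma}\Big(\frac{2}{H-mc}|D_{\Sigma}\psi|^{2}
-\frac{H+mc}{2}|\psi|^{2}\Big).
\end{align*}
In other words,
\begin{equation}
\int_{\Sigma}|D_{\Sigma}\psi|^{2}\geq\frac{H^{2}-m^{2}c^{2}}{4}
\int_{\Sigma}|\psi|^{2}=\frac{m}{4(m-1)}\int_{\Sigma}R_{0}|\psi|^{2}.
\label{lower}
\end{equation}
Comparison with \eqref{upper} yields
$\int_{\Sigma}(R_{\Sigma}-R_{0})|\psi|^{2}\geq0$. But the integrand is
nonpositive, and negative at $p$.
\end{proof}

To remove the spin condition we attach the exterior of the model to $M$ and
apply a positive mass theorem, a device also used in \cite{HW}.
Since the model \eqref{cone} lies in Minkowski space, we need the spacetime
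version. For a metric $g$ and a symmetric $2$-tensor $k$ put
\[
\mu=\tfrac{1}{2}\left(R+(\tr k)^{2}-|k|^{2}\right),\qquad J=\Div k-d\tr k.
\]
The positive energy theorem of Schoen and Yau \cite{SY} and Eichmair \cite{E}
implies the following. If $(N^{n},g)$ is complete and asymptotically flat,
$3\leq n\leq7$, $k$ has compact support and $\mu\geq|J|$, then every end has
nonnegative ADM energy. (If $N$ is not orientable, pass to its double cover.)

For a hypersurface $\Sigma$ with unit normal $\nu$ let
\[
P=\tr_{\Sigma}k,\qquad\omega=k(\nu,\cdot)|_{T\Sigma},\qquad\theta^{\pm}=H\pm P.
\]
The next lemma adapts the smoothing argument of Miao \cite{M}. Related statements
are proved in \cite{ALY} for $n=3$ and in \cite{KKL} for spin manifolds.

\begin{lemma}
\label{lem2}Let $3\leq n\leq7$. Let $(N_{1},g_{1},k_{1})$ be compact and let
$(N_{2},g_{2},k_{2})$ be complete with one asymptotically flat end, with $k_{2}$
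compactly supported. Suppose they have a common boundary $\Sigma$ on which they
induce the same metric, and that $\mu>|J|$ on both, up to the boundary. Let $\nu$
point from $N_{1}$ to $N_{2}$. If
\begin{equation}
\theta_{1}^{+}>\theta_{2}^{+},\qquad\theta_{1}^{-}>\theta_{2}^{-},\qquad
(\theta_{1}^{+}-\theta_{2}^{+})(\theta_{1}^{-}-\theta_{2}^{-})
>|\omega_{1}-\omega_{2}|^{2},\label{corner}
\end{equation}
then the ADM energy of $g_{2}$ is nonnegative.
\end{lemma}

\begin{proof}
Join the two pieces using Gaussian coordinates, so that
$g_{j}=dz^{2}+\gamma_{j}(z)$ with $z\geq0$ on $N_{2}$, and extend $\gamma_{j}$
and $k_{j}$ smoothly across $z=0$. Then $\gamma_{2}-\gamma_{1}=z\beta$ with
$\beta$ smooth and $\tr\beta=2(H_{2}-H_{1})$ at $z=0$. Fix a smooth convex
function $h$ equal to $\max(z,0)$ for $|z|\geq1$, and let
$h_{\delta}(z)=\delta h(z/\delta)$. On $|z|\leq\delta$ replace the data by
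\[
g=dz^{2}+\gamma_{1}+h_{\delta}\beta,\qquad
k=k_{1}+h_{\delta}^{\prime}(k_{2}-k_{1}).
\]
The new data are smooth. The metrics are uniformly Lipschitz, and $k$ is
uniformly bounded. The only unbounded terms in $\mu$ and $J$ are those containing
$h_{\delta}^{\prime\prime}$. As $zh_{\delta}^{\prime\prime}$ is bounded, we have
on $|z|\leq\delta$
\begin{gather*}
\mu=(H_{1}-H_{2})h_{\delta}^{\prime\prime}+O(1),\\
J(\partial_{z})=(P_{1}-P_{2})h_{\delta}^{\prime\prime}+O(1),\qquad
J|_{T\Sigma}=(\omega_{2}-\omega_{1})h_{\delta}^{\prime\prime}+O(1).
\end{gather*}
Condition \eqref{corner} says that
$H_{1}-H_{2}>\left((P_{1}-P_{2})^{2}+|\omega_{1}-\omega_{2}|^{2}\right)^{1/2}$.
Hence $\mu-|J|\geq-C$ on this strip, with $C>0$ independent of $\delta$.

Choose a smooth function $0\leq q\leq2C+2$, supported in $|z|\leq2\delta$ and
equal to $2C+2$ on $|z|\leq\delta$. With $b=\frac{2(n-1)}{n-2}$, solve
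$-b\Delta u=q$ with $u\rightarrow1$ at infinity. Then $u\geq1$. As
$\delta\rightarrow0$ we have $q\rightarrow0$ in $L^{p}$ for every finite $p$. The
Sobolev inequality and the interior $W^{2,p}$ estimates hold uniformly in
$\delta$, so $u\rightarrow1$ in $C^{1}$ on compact sets. For
$\hat{g}=u^{4/(n-2)}g$ and $\hat{k}=u^{2/(n-2)}k$ one computes
\[
\hat{\mu}=u^{-\frac{4}{n-2}}\Big(\mu+\frac{q}{u}\Big),\qquad
|\hat{J}|_{\hat{g}}=u^{-\frac{4}{n-2}}\Big|J+\frac{b}{u}k(\nabla u,\cdot)\Big|.
\]
For small $\delta$, the function $\mu-|J|+q/u$ is positive everywhere, and on the
support of $k$ it has a positive lower bound independent of $\delta$. Thus
$\hat{\mu}\geq|\hat{J}|_{\hat{g}}$ for small $\delta$, and $\hat{g}$ has
nonnegative energy. This energy differs from that of $g_{2}$ by a fixed multiple
of $\int q$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} for $n\leq7$]
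Assume that the open set $U=\{R_{\Sigma}<R_{0}\}\subset\Sigma$ is not empty. We
will contradict Lemma \ref{lem2}.

We begin with the compact piece. Choose a smooth $f\leq0$ on $\Sigma$ with
$f\not\equiv0$ and $\supp f\subset U$, and solve
\[
\left\{
\begin{array}{ll}
\Delta v-nc^{2}v=-\eta & \text{in }M,\\
v=f & \text{on }\Sigma,
\end{array}
\right.
\]
where $\eta$ is a constant. For $\eta=0$ the Hopf lemma gives
$\partial_{\nu}v>0$ on the compact set $\{f=0\}$. We fix $\eta>0$ so small that
this remains true. For small $\varepsilon>0$ let $N_{1}=M$,
$g_{1}=e^{2\varepsilon v}g$ and $k_{1}=cg_{1}$. Then $J=0$ and
\begin{align*}
2\mu&=e^{-2\varepsilon v}\left(R-2m\varepsilon\Delta v
-m(m-1)\varepsilon^{2}|\nabla v|^{2}\right)+nmc^{2}\\
&\geq2m\varepsilon\eta+O(\varepsilon^{2})>0.
\end{align*}
The boundary metric is $\gamma_{1}=e^{2\varepsilon f}\gamma$, and
\begin{equation}
H_{1}=e^{-\varepsilon f}(H+m\varepsilon\partial_{\nu}v),\qquad
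\theta_{1}^{\pm}=H_{1}\pm mc,\qquad\omega_{1}=0.\label{inner}
\end{equation}

Now write $\gamma_{1}=s^{2}g_{0}$ and embed $(\Sigma,\gamma_{1})$ in Minkowski
space by \eqref{cone}. We use coordinates $(t,r,\theta)$ there, and
$\overline{\nabla}$ is the flat connection. The position vector $Y$ is a null
normal of $\Sigma$. Given a function $a>0$ on $\Sigma$, let $L=aY$, let
$\underline{L}$ be the null normal with $\langle L,\underline{L}\rangle=-2$, and
set
\[
T=\tfrac{1}{2}(L+\underline{L}),\qquad\nu=\tfrac{1}{2}(L-\underline{L}).
\]

We claim that there is a spacelike graph $t=\tau$ over $\{r\geq s(\theta)\}$,
with $\tau$ constant for large $r$, whose boundary is $\Sigma$ and which leaves
$\Sigma$ in the direction $\nu$. Indeed,
$d(r-t)(\nu)=\langle Y,\nu\rangle/r>0$. Also $d(r-s)(\nu)\neq0$, since the
spacelike plane spanned by $T\Sigma$ and $\nu$ does not contain $\partial_{t}$.
This number is positive, by continuity in $a$, because $\nu/a\rightarrow Y/2$ as
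$a\rightarrow\infty$. So that plane is tangent to the graph of
$\tau_{1}=r-\alpha(\theta)(r-s(\theta))$ for a smooth function $\alpha>0$. This
graph is spacelike on a collar $s\leq r\leq s+\ell$. Take $r_{1}>\max s+\ell$ and
a smooth function $\tau_{2}(r)$ with $0\leq\tau_{2}^{\prime}<1$, constant for
large $r$ and equal to $(1-\sigma)r+\sigma r_{1}$ for $r\leq r_{1}$. If
$\sigma>0$ is small, then $\tau_{2}>\tau_{1}$ at $r=s$ and $\tau_{2}<\tau_{1}$ at
$r=s+\ell$. Let $\tau$ be a regularized minimum of $\tau_{1}$ and $\tau_{2}$ on
the collar, and $\tau=\tau_{2}$ beyond it. Its gradient is a convex combination
of vectors of length less than one, which proves the claim.

Give this graph its induced metric and the second fundamental form $k_{2}$
defined by the future unit normal, which is $T$ along $\Sigma$. The expansions of
$L$ and $\underline{L}$ are $\theta_{2}^{+}$ and $-\theta_{2}^{-}$, and
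$\omega_{2}(X)=-\frac{1}{2}\langle\overline{\nabla}_{X}L,\underline{L}\rangle$.
Since $\overline{\nabla}_{X}L=X(\log a)L+aX$, the second fundamental form in the
direction $L$ is $a\gamma_{1}$. The Gauss equation therefore reads
$R_{\gamma_{1}}=\frac{m-1}{m}\theta_{2}^{+}\theta_{2}^{-}$, and
\begin{equation}
\theta_{2}^{+}=ma,\qquad\theta_{2}^{-}=\frac{R_{\gamma_{1}}}{(m-1)a},\qquad
\omega_{2}=d\log a.\label{outer}
\end{equation}

It remains to choose $a$. Let $\chi\geq0$ be smooth, supported in $U$, positive
on $\supp f$, and so large there that
\[
m\partial_{\nu}v-Hf+(H+mc)\chi>0\quad\text{on }\Sigma.
\]
Off $\supp f$ this inequality holds automatically. Put
$a=\frac{H+mc}{m}e^{-\varepsilon\chi}$. By \eqref{inner} and \eqref{outer},
$\theta_{1}^{+}-\theta_{2}^{+}\geq c_{1}\varepsilon$ on $\Sigma$ for some
$c_{1}>0$ and all small $\varepsilon$. As $\varepsilon\rightarrow0$,
\[
\theta_{1}^{-}-\theta_{2}^{-}\longrightarrow
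\frac{m(R_{0}-R_{\Sigma})}{(m-1)(H+mc)}
\]
uniformly. The limit has a positive lower bound on $\supp\chi$, while
$|\omega_{1}-\omega_{2}|^{2}=O(\varepsilon^{2})$. So \eqref{corner} holds on
$\supp\chi$ for small $\varepsilon$. Off $\supp\chi$ we have $\gamma_{1}=\gamma$,
$\omega_{1}=\omega_{2}$ and
$\theta_{1}^{-}-\theta_{2}^{-}\geq m\varepsilon\partial_{\nu}v>0$, and
\eqref{corner} holds there as well. We fix such an $\varepsilon$.

Finally we make the energy negative. For $\lambda>0$ consider the
Reissner--Nordstr\"{o}m metric
\[
-F\,dt^{2}+F^{-1}dr^{2}+r^{2}g_{0},\qquad
F=1+\lambda\left(r^{1-m}+r^{2-2m}\right).
\]
Its Einstein tensor, viewed as an endomorphism, is $-\rho$ on the $(t,r)$-plane
and $\rho$ on the spheres, where $\rho=\frac{1}{2}\lambda m(m-1)r^{-2m}$. Hence
every spacelike hypersurface has $\mu>0$ and $\mu^{2}-|J|^{2}=\rho^{2}>0$. Define
$r_{\ast}(r)$ by $r_{\ast}^{\prime}=1/F$ and $r_{\ast}(1)=1$. Let $\zeta$ be a
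compactly supported smooth function on $\{r\geq s\}$ equal to $1$ near the
boundary, and let $N_{2}$ be the graph
\[
t=\tau+\zeta\,(r_{\ast}-r),\qquad r\geq s(\theta).
\]
Its boundary is given by $r=s$, $t=r_{\ast}(s)$, and so has the metric
$s^{2}g_{0}=\gamma_{1}$. Outside a compact set $t$ is constant on $N_{2}$, so
there $k_{2}=0$ and $g_{2}=F^{-1}dr^{2}+r^{2}g_{0}$. This end is asymptotically
flat with energy $-\lambda/2$. As $\lambda\rightarrow0$ the data converge
smoothly on compact sets to those of the graph in Minkowski space. For small
$\lambda$, then, $N_{2}$ is spacelike and the strict inequalities \eqref{corner}
persist. This contradicts Lemma \ref{lem2}.
\end{proof}

The proof of Theorem \ref{thm1} is now complete. If the whole boundary metric is
prescribed, uniqueness holds for a much larger family of data. For $n=3$ the
result below is Cohn-Vossen's rigidity theorem for ovaloids. In higher dimensions
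Schlenker \cite{S} studied the Dirichlet problem near Einstein metrics with
convex umbilic boundary, and the case of a round sphere is the result of
\cite{HM1,HW} recalled above.

\begin{theorem}
\label{thm2}Let $\Omega\subset\mathbb{R}^{n}$, $n\geq3$, be a smooth compact
convex domain whose boundary has positive principal curvatures. Let $M^{n}$ be a
smooth compact connected Ricci flat manifold which is spin or has $n\leq7$. If
$\partial M$ is isometric to $\partial\Omega$ and its mean curvature is
nonnegative at one point, then $M$ is isometric to $\Omega$.
\end{theorem}

\begin{proof}
Identify $\Sigma$ with $\partial\Omega$, and let $A_{0}$ and $H_{0}$ be the shape
operator and mean curvature of $\partial\Omega$. The bilinear form
$Q(B,B^{\prime})=\tr B\,\tr B^{\prime}-\langle B,B^{\prime}\rangle$ on symmetric
endomorphisms has exactly one positive direction and is nondegenerate. The Gauss
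equations give
\[
Q(A,A)=R_{\Sigma}=Q(A_{0},A_{0})>0.
\]
In particular $H$ has no zeros, so $H>0$, and $A$ and $A_{0}$ lie on the same
sheet of a hyperboloid. By the reversed Cauchy--Schwarz inequality
$Q(A,A_{0})\geq R_{\Sigma}$, with equality only where $A=A_{0}$.

We now argue as in Herglotz's proof of Cohn-Vossen's theorem. Place the origin
inside $\Omega$ and let $p>0$ be the support function. The restriction of
$|x|^{2}/2$ to $\Sigma$ has Hessian $\gamma-pA_{0}$. Both $H\gamma-A$ and
$H_{0}\gamma-A_{0}$ are divergence free, by the Codazzi equation and $Rc=0$.
Integrating each of them against this Hessian and subtracting, we get
\[
(m-1)\int_{\Sigma}(H-H_{0})
=\int_{\Sigma}p\left(Q(A,A_{0})-R_{\Sigma}\right)\geq0.
\]
On the other hand, the theorem of Shi and Tam \cite{ST} (see also \cite{EMW})
states that $\int_{\Sigma}H\leq\int_{\Sigma}H_{0}$ whenever $M$ is spin or
$n\leq7$, $R\geq0$, $H>0$, and $\Sigma$ is isometric to a strictly convex
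hypersurface of $\mathbb{R}^{n}$. Hence $A=A_{0}$, and Lemma \ref{lem1} shows
that $M$ is isometric to $\Omega$.
\end{proof}

\begin{thebibliography}{HMR2}

\bibitem[ALY]{ALY} A. Alaee, M. Lesourd and S.-T. Yau, \emph{A localized
spacetime Penrose inequality and horizon detection with quasi-local mass}, J.
Differential Geom. \textbf{125} (2023).

\bibitem[AH]{AH} Z. An and L.-H. Huang, \emph{Local structure theory of Einstein
manifolds with boundary}, preprint, 2024.

\bibitem[A]{A} M. T. Anderson, \emph{On boundary value problems for Einstein
metrics}, Geom. Topol. \textbf{12} (2008), 2009--2045.

\bibitem[AD]{AD} L. Andersson and M. Dahl, \emph{Scalar curvature rigidity for
asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom.
\textbf{16} (1998), 1--27.

\bibitem[BFGK]{BFGK} H. Baum, T. Friedrich, R. Grunewald and I. Kath,
\emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.

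\bibitem[DK]{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'{E}cole Norm. Sup. \textbf{14} (1981),
249--260.

\bibitem[E]{E} M. Eichmair, \emph{The Jang equation reduction of the spacetime
positive energy theorem in dimensions less than eight}, Comm. Math. Phys.
\textbf{319} (2013), 575--593.

\bibitem[EMW]{EMW} M. Eichmair, P. Miao and X. Wang, \emph{Extension of a theorem
of Shi and Tam}, Calc. Var. Partial Differential Equations \textbf{43} (2012),
45--56.

\bibitem[HW]{HW} F. Hang and X. Wang, \emph{On a conjecture of Schroeder and
Strake}, arXiv preprint, 2007.

\bibitem[HM1]{HM1} O. Hijazi and S. Montiel, \emph{Extrinsic Killing spinors},
Math. Z. \textbf{244} (2003), 337--347.

\bibitem[HM2]{HM2} O. Hijazi and S. Montiel, \emph{A holographic principle for
the existence of parallel spinor fields and an inequality of Shi--Tam type},
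Asian J. Math. \textbf{18} (2014), 489--506.

\bibitem[HM3]{HM3} O. Hijazi and S. Montiel, \emph{Supersymmetric rigidity of
asymptotically locally hyperbolic manifolds}, Internat. J. Math. \textbf{25}
(2014).

\bibitem[HMR1]{HMR1} O. Hijazi, S. Montiel and A. Rold\'{a}n, \emph{Eigenvalue
boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002),
375--390.

\bibitem[HMR2]{HMR2} O. Hijazi, S. Montiel and A. Rold\'{a}n, \emph{Dirac
operators on hypersurfaces of manifolds with negative scalar curvature}, Ann.
Global Anal. Geom. \textbf{23} (2003), 247--264.

\bibitem[HMZ]{HMZ} O. Hijazi, S. Montiel and X. Zhang, \emph{Dirac operator on
embedded hypersurfaces}, Math. Res. Lett. \textbf{8} (2001), 195--208.

\bibitem[KKL]{KKL} D. Kazaras, M. Khuri and M. Lin, \emph{The positive mass
theorem for creased initial data}, preprint, 2025.

\bibitem[LQS]{LQS} G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature
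estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc.
\textbf{369} (2017), 4385--4413.

\bibitem[M]{M} P. Miao, \emph{Positive mass theorem on manifolds admitting
corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002),
1163--1182.

\bibitem[O]{O} M. Obata, \emph{The conjectures on conformal transformations of
Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem[Q]{Q} J. Qing, \emph{On the rigidity for conformally compact Einstein
manifolds}, Int. Math. Res. Not. (2003), 1141--1153.

\bibitem[R]{R} A. Ros, \emph{Compact hypersurfaces with constant scalar curvature
and a congruence theorem}, J. Differential Geom. \textbf{27} (1988), 215--220.

\bibitem[S]{S} J.-M. Schlenker, \emph{Einstein manifolds with convex boundaries},
Comment. Math. Helv. \textbf{76} (2001), 1--28.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass
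theorem II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem[ST]{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the
boundary behaviors of compact manifolds with nonnegative scalar curvature}, J.
Differential Geom. \textbf{62} (2002), 79--125.

\bibitem[W]{W} E. Witten, \emph{A note on boundary conditions in Euclidean
gravity}, Rev. Math. Phys. \textbf{33} (2021).

\end{thebibliography}
\end{document}
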